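\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{The $R_\infty$ property for generalised lamplighter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which restricted wreath products $A\wr\Z^k$ have the $R_\infty$ property, for every finite group $A$ and every $k\geq1$, and for every virtually polycyclic group $A$ and every $k\geq2$. For $k\geq 2$ the property fails precisely when $A$ has an automorphism $F$ with $R(F^m)=1$, for some $m$ such that $k$ is a sum of numbers $p-1$ with $p$ a prime divisor of $m$. The case $k=1$ is different: $(A\times A)\wr\Z$ does not have the property for any finite group $A$. The proofs look for the eigenvalue $1$ on characteristic sections of the base group. For finite abelian $A$ we obtain an explicit list, in which the ranks $k=2$ and $k=6$ are exceptional.
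\end{abstract}

\section{Introduction}

Let $\varphi$ be an automorphism of a group $G$. The rule $g\cdot x=gx\varphi(g)^{-1}$ defines an action of $G$ on itself. Its orbits are the twisted conjugacy classes of $\varphi$, and their number, finite or infinite, is the Reidemeister number $R(\varphi)$.

This invariant comes from Nielsen fixed point theory. The fixed point classes of a map on a compact connected polyhedron are indexed by the twisted conjugacy classes of the map it induces on the fundamental group.

A group has the $R_\infty$ property if all its automorphisms have infinite Reidemeister number. Examples are the non-elementary hyperbolic groups \cite{LL}, the finitely generated groups with infinitely many ends \cite{FIM}, and the Grigorchuk and Gupta--Sidki groups \cite{FLT}. Among amenable groups no general pattern is known; see the discussion in \cite{DLS}.

A basic family of amenable examples consists of the generalised lamplighter groups $A\wr\Z^k$. Gon\c{c}alves and Wong \cite{GW} decided when such a group has the $R_\infty$ property for $k=1$ and $A$ finitely generated abelian. Finite cyclic groups $A$ and arbitrary $k$ were treated by Troitsky \cite{T1} and Fraiman \cite{Fr}. Fraiman and Troitsky \cite{FrT} found three families with $A$ finite abelian in which the property fails. For non-abelian finite $A$, automorphisms of finite order were studied in \cite{T2}. To our knowledge the classification has remained open, even for finite abelian $A$.

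In this paper we complete the classification for all finite groups $A$ (Theorems~\ref{th:one} and~\ref{th:main}). For $k\geq2$ we allow any virtually polycyclic $A$: the group $A\wr\Z^k$ fails to have the $R_\infty$ property if and only if
\[
R(F^m)=1\qquad\text{and}\qquad k=(p_1-1)+\dots+(p_r-1)
\]
for some $F\in\Aut(A)$, some $m\geq 2$ and some primes $p_i$ dividing $m$, repetitions being allowed. For $k=1$ the answer depends instead on the multiplicities of the direct factors of $A$. We do not treat infinite non-abelian $A$ when $k=1$.

The earlier work on cyclic groups counts orbits of affine maps of $\Z^k$, and we also use this technique. In general, however, an automorphism does not permute the copies of $A$. On the abelianisation of the base group it is given by an invertible matrix of Laurent polynomials. We therefore cut the base group into characteristic sections. On some of them the automorphism does permute direct factors, and on the others a determinant detects the eigenvalue $1$.

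Section~\ref{sec:aut} describes these sections and the automorphisms induced on them. Section~\ref{sec:main} contains the classification, first for $k=1$ and then for $k\geq2$. It ends with the explicit answer for finite abelian $A$.

\section{Wreath products and their automorphisms}\label{sec:aut}

We write $\iota_g$ for conjugation by $g$, $H'$ for the commutator subgroup of $H$, and $H^N$ for the subgroup generated by all $N$-th powers. An automorphism $\theta$ is \emph{fixed-point-free} if $\Fix(\theta)$ is trivial. The first two lemmas are well known.

\begin{lem}\label{lem:basic}
Let $\theta\in\Aut(H)$.
\begin{enumerate}
\item[(a)] $R(\iota_g\theta)=R(\theta)$ for all $g\in H$.
\item[(b)] Let $K$ be normal in $H$ with $\theta(K)=K$, and let $\bar\theta$ be induced on $H/K$. Then $R(\bar\theta)\leq R(\theta)$ and $R(\theta|_K)\leq R(\theta)\,|\Fix(\bar\theta)|$.
\item[(c)] If $H$ is finite, then $R(\theta)=1$ if and only if $\theta$ is fixed-point-free. This holds if and only if both $\theta|_K$ and $\bar\theta$ are fixed-point-free.
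\item[(d)] If $H$ is virtually polycyclic, then $R(\theta)=1$ if and only if $\theta$ is fixed-point-free on each of the finite groups $H/H^N$, $N\geq1$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), right multiplication by $g$ matches the classes. The first inequality in (b) is clear. If $x$ and $gx\theta(g)^{-1}$ both lie in $K$, then $gK\in\Fix(\bar\theta)$. So a class of $\theta$ meets $K$ in at most $|\Fix(\bar\theta)|$ classes of $\theta|_K$. For (c), the class of $1$ has $[H:\Fix(\theta)]$ elements, and the last statement then follows from (b).

One implication in (d) follows from (b) and (c). For the other we use that virtually polycyclic groups are conjugacy separable \cite{Fo,Re}. Suppose that $a$ is not in the class of $1$. In $E=H\rtimes_\theta\langle s\rangle$, with $s$ of infinite order, the conjugates of $s$ are the elements $h\theta(h)^{-1}s$. Hence $as$ is not conjugate to $s$, and this remains true in some finite quotient of $E$, say of order $N$. Then $a$ is not in the class of $1$ modulo $H^N$.
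\end{proof}

An automorphism $\theta$ of a restricted direct product $\bigoplus_{j\in J}H_j$ is \emph{monomial} if $\theta(H_j)=H_{\pi(j)}$ for a permutation $\pi$ of $J$. If $j$ lies in a $\pi$-orbit of finite length $\ell$, we call $\theta^\ell|_{H_j}$ a \emph{return map} of this orbit.

\begin{lem}\label{lem:monomial}
If $\theta$ is monomial, then $R(\theta)$ is a product with one factor for each $\pi$-orbit. The factor is $|H_j|$ for an infinite orbit through $j$, and it is the Reidemeister number of a return map for a finite orbit.
\end{lem}

\begin{proof}
The twisted action is the restricted product of the actions belonging to the orbits, so we may assume that there is one orbit. Identify $H_{\pi^i(j)}$ with $H_j$ through $\theta^i$. If the orbit is infinite, the action is $x_i\mapsto g_ix_ig_{i-1}^{-1}$. Every element is equivalent to one supported at $i=0$, and the product $\cdots x_1x_0x_{-1}\cdots$ is invariant. This gives $|H_j|$ classes.

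If the orbit has length $\ell$ and return map $\gamma$, the same formula holds for $0\leq i<\ell$ with $g_{-1}=\gamma(g_{\ell-1})$. Again every element can be moved to $i=0$. The product $y=x_{\ell-1}\cdots x_0$ changes to $g_{\ell-1}y\gamma(g_{\ell-1})^{-1}$, so there are $R(\gamma)$ classes.
\end{proof}

From now on $A$ is a non-trivial finitely generated group, $k\geq1$, and
\[
G=A\wr\Z^k=\Sigma\rtimes\Z^k,
\]
where $\Sigma$ is the group of finitely supported maps $\Z^k\to A$. We write $t_z$ for $z\in\Z^k$ viewed in $G$. It acts on $\Sigma$ by $(T_zx)(u)=x(u-z)$.

The base group $\Sigma$ is characteristic in $G$, a special case of a theorem of Neumann \cite{N}. Indeed, an element outside $\Sigma$ shifts supports, so its centraliser meets $\Sigma$ trivially and embeds in $\Z^k$. The centraliser of an element of $\Sigma$ contains a direct sum of infinitely many copies of $A$, so it does not embed in $\Z^k$.

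Thus every $\varphi\in\Aut(G)$ induces an automorphism $\theta$ of $\Sigma$ and a matrix $M\in\GL_k(\Z)$. Writing $\varphi(t_z)=f_{Mz}t_{Mz}$ with $f_{Mz}\in\Sigma$, we have
\begin{equation}\label{eq:equiv}
\theta\, T_z=\iota_{f_{Mz}}T_{Mz}\,\theta .
\end{equation}

\begin{lem}\label{lem:sum}
If $\det(I-M)=0$, then $R(\varphi)=\infty$. Otherwise $R(\varphi)=\sum_v R(T_v\theta)$, where $v$ runs over representatives of $\Z^k/(I-M)\Z^k$.
\end{lem}

\begin{proof}
The first claim follows from Lemma~\ref{lem:basic}(b). Every class of $\varphi$ meets exactly one of the cosets $\Sigma t_v$. If $I-M$ is injective, only elements $y\in\Sigma$ can carry a point of $\Sigma t_v$ into $\Sigma t_v$. They act by $xt_v\mapsto y\,x\,(T_v\theta(y))^{-1}t_v$.
\end{proof}

\emph{For the rest of this section $A$ is finite.} By the Krull--Remak--Schmidt theorem we can write
\[
A=B\times C_1\times\dots\times C_s,
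\]
with $B$ a product of cyclic groups of prime power order and each $C_i$ non-abelian and directly indecomposable. The number of times an indecomposable group occurs does not depend on the decomposition. We call it the \emph{multiplicity} of that group in $A$.

Put $J=\Z^k\times\{1,\dots,s\}$. For $j=(z,i)\in J$, let $C_j\leq\Sigma$ be the copy of $C_i$ at $z$.

\begin{lem}\label{lem:krs}
There are a permutation $\pi$ of $J$, isomorphisms $\theta_j\colon C_j\to C_{\pi(j)}$ and homomorphisms $\zeta_j\colon C_j\to Z(\Sigma)$ such that
\[
\theta(c)=\theta_j(c)\,\zeta_j(c)\qquad\text{for all }c\in C_j .
\]
Moreover $\pi(z,i)=(Mz+b_i,\rho(i))$ for a permutation $\rho$ of $\{1,\dots,s\}$ and vectors $b_i\in\Z^k$. As isomorphisms $C_i\to C_{\rho(i)}$, the maps $\theta_{(z,i)}$ and $\theta_{(0,i)}$ differ by an inner automorphism.
\end{lem}

\begin{proof}
Write $\Sigma=\bigoplus_l D_l$, where the $D_l$ are the groups $C_j$ and the copies of $B$, and let $q_l$ be the projections. Fix $j\in J$. The maps $q_j\theta^{-1}q_l\theta|_{C_j}$ are normal endomorphisms of $C_j$ with commuting images. Almost all of them are trivial, and their pointwise product is the identity. As $C_j$ is finite and indecomposable, one of them is an automorphism, by the standard consequence of Fitting's lemma \cite[\S3.3]{Ro}.

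For this $l$, the map $q_l\theta|_{C_j}$ is injective and has normal image. This image is complemented in $D_l$ by the kernel of $q_j\theta^{-1}|_{D_l}$. Hence $D_l$ is non-abelian, so $l\in J$, and $q_l\theta|_{C_j}$ is an isomorphism onto $C_l$. We take it as $\theta_j$ and put $\pi(j)=l$.

For $l'\neq l$ we have $[\theta(C_j),D_{l'}]\subseteq\theta(C_j)\cap D_{l'}=1$. So all other components of $\theta(C_j)$ are central, which defines $\zeta_j$. In particular $\theta(C_jZ(\Sigma))=C_{\pi(j)}Z(\Sigma)$. The same applies to $\theta^{-1}$, so $\pi$ is a permutation. Inner automorphisms of $\Sigma$ preserve each $C_j$, and the remaining claims follow from \eqref{eq:equiv}.
\end{proof}

It follows that $\theta$ is monomial on $\Sigma'=\bigoplus_j C_j'$, where it is given by the $\theta_j$. To control the maps $\zeta_j$ on the abelianisation we use a filtration.

Fix a prime $p$. For a group $H$ put $\overline H=H/H'H^p$, and for $a\geq1$ define two subspaces of $\overline H$:
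\begin{itemize}
\item $N_a(H)$ consists of the classes of those $h$ with $\chi(h)\equiv0\pmod p$ for all homomorphisms $\chi\colon H\to\Z/p^a$;
\item $K_a(H)$ consists of the classes of the central elements of order dividing $p^a$.
\end{itemize}
They are invariant under $\Aut(H)$, and their formation commutes with restricted direct products. We have $N_1=0$ and $N_a+K_a\subseteq N_{a+1}$. If $H$ has finite exponent, then $N_a=\overline H$ for large $a$. So in this case the sections
\[
U_{p,a}(H)=(N_a+K_a)/N_a,\qquad W_{p,a}(H)=N_{a+1}/(N_a+K_a)
\]
are the factors of a finite characteristic series of $\overline H$.

Let $P=\F_p[\Z^k]$, and let $\sigma$ be the automorphism of $P$ with $\sigma(t_z)=t_{Mz}$. By \eqref{eq:equiv}, $\theta$ is $\sigma$-semilinear on $\overline\Sigma$ and on these sections of it.

\begin{lem}\label{lem:sections}
\begin{enumerate}
\item[(a)] $U_{p,a}(C_i)=0$ for all $i$, and $U_{p,a}(\Sigma)\cong P^n$, where $n$ is the multiplicity of $\Z/p^a$ in $A$.
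\item[(b)] If $n=1$, then $\theta$ acts on $U_{p,a}(\Sigma)\cong P$ by $t_z\mapsto\lambda t_{Mz+b}$, for some $\lambda\in\F_p^*$ and $b\in\Z^k$.
\item[(c)] $W_{p,a}(\Sigma)=\bigoplus_{j\in J}W_{p,a}(C_j)$. On this group $\theta$ is monomial and is induced by the $\theta_j$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $y\in C_i$ be central with $y^{p^a}=1$. If $\chi(y)$ generated $\Z/p^a$ for some $\chi\colon C_i\to\Z/p^a$, then $C_i=\langle y\rangle\times\ker\chi$, which is impossible. Hence $K_a(C_i)\subseteq N_a(C_i)$.

For $H=\Z/p^e$ we have $N_a=0$ if $a\leq e$ and $N_a=\overline H$ otherwise. Also $K_a=0$ if $a<e$ and $K_a=\overline H$ otherwise. So $U_{p,e}(H)=\F_p$ and all its other sections vanish. This proves (a) and the first claim of (c).

A semilinear bijection of $P$ has the form $x\mapsto u\sigma(x)$ with $u$ a unit. The units of $P$ are the monomials $\lambda t_b$, which gives (b).

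Finally, let $c\in C_j$ have its class in $N_{a+1}(C_j)$. Decompose the finite abelian group $\zeta_j(C_j)$ into cyclic groups $\langle y_\nu\rangle$ of prime power order, so that $\zeta_j(c)=\prod_\nu y_\nu^{\chi_\nu(c)}$ for homomorphisms $\chi_\nu$. If $y_\nu$ has order prime to $p$, it vanishes in $\overline\Sigma$. If its order divides $p^a$, its class lies in $K_a(\Sigma)$. If its order is a larger power of $p$, then $p$ divides $\chi_\nu(c)$. Hence the class of $\zeta_j(c)$ lies in $K_a(\Sigma)$, and (c) follows.
\end{proof}

\begin{prop}\label{prop:finite}
If $R(\varphi)<\infty$, then $\theta$ has finite Reidemeister number on $\Sigma'$ and, for all $p$ and $a$, on $\overline\Sigma$, $U_{p,a}(\Sigma)$ and $W_{p,a}(\Sigma)$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:sum}, $R(\theta)<\infty$. Each of these groups is $S_1/S_2$, where $S_2\leq S_1$ are characteristic in $\Sigma$ and $\Sigma/S_1=V[\Z^k]$ for a finite abelian quotient $V$ of $A$. By Lemma~\ref{lem:basic}(b) it suffices to show that $\theta$ has finitely many fixed points on $V[\Z^k]$.

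This is an instance of an observation of Jabara \cite{J}. By \eqref{eq:equiv}, $\theta$ induces an automorphism of the finite abelian group $V[(\Z/N)^k]$ for each $N$. There the kernel and the cokernel of $1-\theta$ have the same order, which is at most $R(\theta)$. Any finite subset of $V[\Z^k]$ maps injectively to $V[(\Z/N)^k]$ for large $N$. So $\theta$ has at most $R(\theta)$ fixed points on $V[\Z^k]$.
\end{proof}

\section{The classification of the groups $A\wr\Z^k$ with the $R_\infty$ property}\label{sec:main}

We will use the following elementary fact several times. The companion matrices $F$ of $X^2-X-1$ and $X^3-X-1$ satisfy $F^2-I=F$ and $F^2-I=F^{-1}$ respectively. Taking direct sums, we see that
\begin{equation}\label{eq:units}
\text{for each $n\geq2$ there is $F\in\GL_n(\Z)$ with $F^2-I\in\GL_n(\Z)$.}
\end{equation}

\subsection{The one-dimensional case}

\begin{thm}\label{th:one}
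Let $A$ be a non-trivial finite group. Then $A\wr\Z$ has the $R_\infty$ property if and only if at least one of the following holds.
\begin{enumerate}
\item[(i)] For some $a\geq1$, the group $\Z/2^a$ or $\Z/3^a$ has multiplicity $1$ in $A$.
\item[(ii)] Some non-abelian indecomposable group $C$ has odd multiplicity in $A$ and has no automorphism whose square is fixed-point-free.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose that $R(\varphi)<\infty$, so that $M=-1$. We show that (i) and (ii) both fail.

If $\Z/p^a$ has multiplicity $1$ with $p\in\{2,3\}$, then $\theta$ acts on $U_{p,a}(\Sigma)$ by $t_z\mapsto\lambda t_{b-z}$. There are infinitely many orbits of length $2$, each with return map $\lambda^2=1$. By Lemma~\ref{lem:monomial} this contradicts Proposition~\ref{prop:finite}.

Now let $C$ be non-abelian and indecomposable, of odd multiplicity. The permutation $\rho$ preserves isomorphism types, so some $i$ with $C_i\cong C$ lies in a $\rho$-cycle of odd length $c$. Put
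\[
\gamma=\theta_{(0,\rho^{c-1}(i))}\circ\dots\circ\theta_{(0,i)}\in\Aut(C_i).
\]
On $\Z\times\{i\}$ the permutation $\pi^c$ is a reflection. So infinitely many $\pi$-orbits of length $2c$ meet this set. Composing the maps $\theta_j$ around such an orbit gives an automorphism $\delta$ of $C_i$, which differs from $\gamma^2$ by an inner automorphism (Lemma~\ref{lem:krs}).

The maps induced by $\delta$ on $C_i'$ and on the groups $W_{p,a}(C_i)$ are return maps for the monomial actions of $\theta$ on $\Sigma'$ and $W_{p,a}(\Sigma)$. Only finitely many of these groups are non-trivial. By Proposition~\ref{prop:finite} and Lemma~\ref{lem:monomial}, we can choose the orbit so that all these return maps are fixed-point-free.

Since all $U_{p,a}(C_i)$ vanish, $\delta$ is fixed-point-free on $C_i/C_i'C_i^p$ for every $p$. So $1-\delta$ is surjective on $C_i/C_i'$, and $\delta$ is fixed-point-free there as well. Hence $\delta$ is fixed-point-free on $C_i$. By Lemma~\ref{lem:basic}(a) and (c), so is $\gamma^2$.

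Conversely, suppose that (i) and (ii) both fail. Then $A$ is a direct product of blocks of two kinds:
\begin{itemize}
\item groups $D$ with an automorphism $\gamma$ such that $\gamma^2$ is fixed-point-free;
\item groups of the form $C\times C$.
\end{itemize}
Indeed, $(\Z/p^a)^n$ is of the first kind, by \eqref{eq:units} if $n\geq2$, and by multiplication by $2$ if $n=1$ and $p\geq5$. Isomorphic non-abelian factors can be paired off, and any factor left over is of the first kind.

Define $\theta\in\Aut(\Sigma)$ on the two kinds of blocks by
\[
\theta(x)(z)=\gamma(x(-z)),\qquad\qquad\theta(x,y)(z)=(y(-z),\,x(1-z)).
\]
Then $\theta T_z=T_{-z}\theta$, so $\varphi(xt_z)=\theta(x)t_{-z}$ is an automorphism of $G$. Each $T_v\theta$ is monomial. On a block of the first kind its return maps are $\gamma$ or $\gamma^2$, and both have Reidemeister number $1$. On a block of the second kind it permutes the copies of $C$ by
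\[
(z,1)\mapsto(v+1-z,2)\mapsto(z-1,1),
\]
so there is a single orbit, which is infinite. Lemmas~\ref{lem:monomial} and~\ref{lem:sum} give $R(\varphi)=2\prod|C|<\infty$, the product being over the blocks of the second kind.
\end{proof}

\begin{rem}
In particular $(A\times A)\wr\Z$ does not have the $R_\infty$ property for any finite group $A$. For example, if $A_5$ is the alternating group, then $A_5\wr\Z$ has the property, whereas $(A_5\times A_5)\wr\Z$ has an automorphism with Reidemeister number $120$.
\end{rem}

\subsection{The higher-dimensional cases}

The construction for blocks $C\times C$ works because a translation of $\Z$ has finitely many orbits. The next lemma shows that nothing similar is possible when $k\geq2$.

\begin{lem}\label{lem:affine}
Let $k\geq2$. An affine permutation $\tau$ of $\Z^k$ of infinite order has infinitely many infinite orbits.
\end{lem}

\begin{proof}
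The fixed sets of the maps $\tau^{n!}$ in $\mathbb Q^k$ form an increasing chain, and each is empty or a proper affine subspace. So the periodic points in $\Z^k$ lie in a coset of a direct summand of rank $k-1$. They therefore represent at most $3^{n(k-1)}$ points of $(\Z/3^n)^k$.

View $\tau$ as an element of $\GL_{k+1}(\Z)$, and let $e$ be its order modulo $3$. Its order modulo $3^n$ divides $3^{n-1}e$. If there were only $d<\infty$ infinite orbits, we would get
\[
3^{nk}\leq 3^{n(k-1)}+3^{n-1}de\qquad\text{for all }n,
\]
which is false for large $n$.
\end{proof}

The second lemma deals with the abelian sections on which $\theta$ need not be monomial. Let $\varepsilon\colon P\to\F_p$ be the augmentation.

\begin{lem}\label{lem:det}
Let $k\geq2$ and let $M$ have finite order $m$. Let $\Phi(x)=Q\,\sigma(x)$ be a semilinear automorphism of $P^n$, with $Q\in\GL_n(P)$. If $1-\Phi$ has finite cokernel, then $1$ is not an eigenvalue of $\varepsilon(Q)^m$.
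\end{lem}

\begin{proof}
The ring of invariants $P_0=P^\sigma$ is a normal, finitely generated $\F_p$-domain of dimension $k$, and $P$ is finite over it. Let $L_0\subseteq L$ be the fraction fields of $P_0$ and $P$. This is a cyclic extension of degree $m$.

The map $\Phi$ is $L_0$-linear on $L^n$, and $\Phi^m$ is $L$-linear. The isomorphism $L\otimes_{L_0}L\cong L^m$ splits $L^n\otimes_{L_0}L$ into $m$ summands, which $\Phi\otimes1$ permutes cyclically. One of them is $L^n$, with its given action of $\Phi^m$. Hence
\[
\Delta:=\det\nolimits_{L_0}(1-\Phi)=\det\nolimits_L(1-\Phi^m)=\det\bigl(I-Q\,\sigma(Q)\cdots\sigma^{m-1}(Q)\bigr).
\]
In particular $\Delta\in L_0\cap P=P_0$.

Suppose that $\Delta$ is not a unit of $P_0$. Then it lies in a prime ideal $\mathfrak q$ of height $1$. The localisation of $P^n$ at $\mathfrak q$ is free over the discrete valuation ring $(P_0)_{\mathfrak q}$, and $1-\Phi$ is not surjective on it. So $\mathfrak q$ contains the annihilator of the cokernel of $1-\Phi$. This cokernel is finite, so $P_0/\mathfrak q$ is finite. But $P_0/\mathfrak q$ has dimension $k-1\geq1$, a contradiction.

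Thus $\Delta$ is a unit. As $\varepsilon\sigma=\varepsilon$, we conclude that $\det(I-\varepsilon(Q)^m)=\varepsilon(\Delta)\neq0$.
\end{proof}

Next we attach to $\varphi$ an automorphism of $A$. Here $A$ may be any non-trivial finitely generated group. We call $\varphi$ \emph{normalised} if $\varphi(t_z)=t_{Mz}$ for all $z$, so that $\theta T_z=T_{Mz}\theta$. For $a\in A$, let $\varphi_z(a)$ be the value at $z$ of the image under $\theta$ of the copy of $a$ at $0$. Then each $\varphi_z$ is an endomorphism of $A$, and almost all of them are trivial. The first part of the next lemma is the usual argument with ends; compare \cite{H}.

\begin{lem}\label{lem:normal}
Let $k\geq2$. Every automorphism of $G$ is the product of an inner automorphism and a normalised one. If $\varphi$ is normalised, then $F(a)=\prod_z\varphi_z(a)$ defines an automorphism $F$ of $A$.
\end{lem}

\begin{proof}
The elements $f_zt_z$ form the subgroup $\varphi(\Z^k)$, so $f_{z+w}=f_z\,T_z(f_w)$. Put $h(u)=f_u(u)$. Evaluating at $u=z+w$ gives $f_z(u)=h(u)h(u-z)^{-1}$.

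Taking for $z$ the standard generators, we see that $h$ has equal values at the two ends of all but finitely many edges of the lattice graph $\Z^k$. Since $k\geq2$, the map $h$ is constant outside a finite set. Multiplying $h$ on the right by a constant, we may assume that $h\in\Sigma$. Then $f_zt_z=ht_zh^{-1}$, and $\iota_h^{-1}\varphi$ is normalised.

Now let $\varphi$ be normalised. For $u\neq0$ the copies of $A$ at $0$ and $u$ commute. Applying $\theta$ and evaluating at $z$, we find that $\varphi_z(A)$ commutes with $\varphi_{z-Mu}(A)$. So the images of the $\varphi_z$ commute pairwise, and $F$ is a well-defined endomorphism.

The inverse $\psi=\varphi^{-1}$ is normalised too, and gives an endomorphism $F_1$. The elements $\psi_w\varphi_z(a)$ commute pairwise, and their product is $F_1F(a)$. It is also the product of all values of the image under $\psi\varphi$ of the copy of $a$ at $0$, which is $a$. So $F_1F$ is the identity, and by symmetry so is $FF_1$.
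\end{proof}

\begin{prop}\label{prop:necessary}
Let $k\geq2$, let $A$ be finite, and let $\varphi$ be normalised with $R(\varphi)<\infty$.
\begin{enumerate}
\item[(a)] If $A$ is non-abelian, or if some $\Z/p^a$ has multiplicity $1$ in $A$, then $M$ has finite order.
\item[(b)] If $M$ has finite order $m$, then $F^m$ is fixed-point-free.
\end{enumerate}
\end{prop}

\begin{proof}
The action of $\theta$ on $\Sigma'=\bigoplus_jC_j'$ is monomial, all $C_j'$ are non-trivial, and the Reidemeister number is finite by Proposition~\ref{prop:finite}. By Lemma~\ref{lem:monomial}, $\pi$ has only finitely many infinite orbits. If $i$ lies in a $\rho$-cycle of length $c$, then $\pi^c$ acts on $\Z^k\times\{i\}$ as an affine permutation $\tau_i$ with linear part $M^c$. By Lemma~\ref{lem:affine}, $\tau_i$ has finite order.

This proves (a) when $A$ is non-abelian. If $\Z/p^a$ has multiplicity $1$, the same argument applies to $U_{p,a}(\Sigma)$, by Lemma~\ref{lem:sections}(b).

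For (b), fix a prime $p$ and identify $\overline A$ with $\F_p^n$ and $\overline\Sigma$ with $P^n$. Then $\theta$ acts by $x\mapsto Q\sigma(x)$, where $Q=\sum_z\overline{\varphi_z}\,t_z$. So $\varepsilon(Q)$ is the map induced by $F$ on $\overline A$. By Proposition~\ref{prop:finite} and Lemma~\ref{lem:det}, $F^m$ is fixed-point-free on $\overline A$. This holds for all $p$, so $F^m$ is fixed-point-free on $A/A'$.

It remains to treat $A'=C_1'\times\dots\times C_s'$. As $\varphi$ is normalised, $\theta_{(z,i)}$ does not depend on $z$, and it agrees with $F$ on $C_i'$. Let $c$ and $\tau_i$ be as above. A translation of finite order is trivial, so $\tau_i$ has the same order as $M^c$, namely $m/\gcd(m,c)$.

Outside finitely many proper affine subspaces, all orbits of $\tau_i$ have exactly this length. Hence infinitely many $\pi$-orbits of length $\ell=\operatorname{lcm}(m,c)$ meet $\Z^k\times\{i\}$. Each has return map $F^\ell|_{C_i'}$, so this map is fixed-point-free by Lemma~\ref{lem:monomial}.

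If $x\in A'$ is fixed by $F^m$, then it is fixed by $F^\ell$, and so is its component in $C_i'$. That component is therefore trivial for every $i$, and $x=1$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{th:main}
Let $A$ be a non-trivial virtually polycyclic group and let $k\geq2$. Then $A\wr\Z^k$ fails to have the $R_\infty$ property if and only if there are $F\in\Aut(A)$, an integer $m\geq2$ and primes $p_1,\dots,p_r$ dividing $m$, not necessarily distinct, such that
\[
R(F^m)=1\qquad\text{and}\qquad k=(p_1-1)+\dots+(p_r-1).
\]
\end{thm}

\begin{proof}
Suppose that such data exist. Let $M$ be the direct sum of the companion matrices of the polynomials $1+X+\dots+X^{p_i-1}$. Then $M^m=I$ and $\det(I-M)=p_1\cdots p_r\neq0$, so $I+M+\dots+M^{m-1}=0$. Hence every map $z\mapsto Mz+v$ has order dividing $m$.

Define $\varphi(xt_z)=\theta(x)t_{Mz}$, where $\theta(x)(Mu)=F(x(u))$. Each $T_v\theta$ is monomial, has only finite orbits, and has return maps $F^d$ with $d\mid m$. Lemma~\ref{lem:basic}(d) shows that $R(F^d)=1$, since a fixed point of $F^d$ on $A/A^N$ is fixed by $F^m$. By Lemmas~\ref{lem:monomial} and~\ref{lem:sum}, $R(\varphi)=p_1\cdots p_r<\infty$.

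Conversely, let $R(\varphi)<\infty$. By Lemmas~\ref{lem:basic}(a) and~\ref{lem:normal} we may assume that $\varphi$ is normalised, with associated automorphism $F$. For each $N$ we have $G/\Sigma^N=(A/A^N)\wr\Z^k$. On this group $\varphi$ induces a normalised automorphism with finite Reidemeister number and the same matrix $M$. Its associated automorphism of $A/A^N$ is induced by $F$.

Assume first that $M$ has finite order $m$. By Proposition~\ref{prop:necessary}(b), $F^m$ is fixed-point-free on every $A/A^N$. So $R(F^m)=1$ by Lemma~\ref{lem:basic}(d). As $1$ is not an eigenvalue of $M$, its characteristic polynomial is a product of cyclotomic polynomials of orders $d>1$ dividing $m$. The degree of such a factor is a multiple of $p-1$ for any prime $p\mid d$. So $k$ has the required form.

Assume now that $M$ has infinite order. By Proposition~\ref{prop:necessary}(a), every $A/A^N$ is abelian and has no cyclic factor of prime power order with multiplicity $1$. Since $A$ is residually finite, it is abelian. Taking for $N$ a large prime power, we see that neither $\Z$ nor any $\Z/p^a$ occurs exactly once in the decomposition of $A$. By \eqref{eq:units}, $A$ has an automorphism $F_0$ such that $F_0^2-1$ is invertible. So the condition holds for $F_0$, with $m=2$, $r=k$ and all $p_i=2$.
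\end{proof}

\begin{rem}
A finite group with a fixed-point-free automorphism is soluble \cite{Rw}; this depends on the classification of finite simple groups. So $A\wr\Z^k$ has the $R_\infty$ property for every finite non-soluble group $A$ and every $k\geq2$. We saw above that this is false for $k=1$.
\end{rem}

For finite abelian groups the criterion can be made explicit.

\begin{thm}\label{th:abelian}
Let $A$ be a non-trivial finite abelian group and let $k\geq1$. For a prime $p$, let $\mu_p$ be the set of non-zero multiplicities in $A$ of the groups $\Z/p^a$, $a\geq1$. Then $A\wr\Z^k$ has the $R_\infty$ property if and only if one of the following holds:
\begin{enumerate}
\item[(i)] $1\in\mu_2$;
\item[(ii)] $1\in\mu_3$ and $k$ is odd;
\item[(iii)] $1\in\mu_3$, $2\in\mu_2$ and $k=2$;
\item[(iv)] $1\in\mu_3$, $\{2,3\}\subseteq\mu_2$ and $k=6$.
\end{enumerate}
\end{thm}

\begin{proof}
For $k=1$ this is Theorem~\ref{th:one}, in agreement with \cite{GW}. Let $k\geq2$, and call $m$ \emph{admissible} if $F^m$ is fixed-point-free for some $F\in\Aut(A)$.

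This holds if and only if, for every $p$ and every $n\in\mu_p$, some $F\in\GL_n(\F_p)$ has $F^m-I$ invertible. Necessity follows by passing to the sections $U_{p,a}(A)$. Sufficiency follows by lifting the matrices to $\GL_n(\Z/p^a)$.

If $1\in\mu_2$, no $m$ is admissible, and $A\wr\Z^k$ has the $R_\infty$ property. From now on let $1\notin\mu_2$. If also $1\notin\mu_3$, then $m=2$ is admissible, by \eqref{eq:units} and by taking $F=2$ when $n=1$ and $p\geq5$. So the property fails for all $k$.

Suppose that $1\in\mu_3$. Then every admissible $m$ is odd, so the property holds for odd $k$. For odd $m$, the matrix $-I$ works for all odd $p$, and only $p=2$ matters. Multiplication by a generator of $\F_{2^n}^*$ works whenever $2^n-1$ does not divide $m$. For $n=2$ and $n=3$ this condition is also necessary. Indeed, a matrix in $\GL_n(\F_2)$ without the eigenvalue $1$ then has irreducible characteristic polynomial, so its order divides $2^n-1$.

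Let $k$ be even. If $2\notin\mu_2$, then $m=3$ is admissible and the property fails. If $2\in\mu_2$, every admissible $m$ is prime to $6$, and there are four cases.
\begin{itemize}
\item $k=2$. Theorem~\ref{th:main} would require $2\mid m$ or $3\mid m$, so the property holds.
\item $4\mid k$. The admissible value $m=5$ shows that the property fails.
\item $k=6$. Theorem~\ref{th:main} requires $7\mid m$. No such $m$ is admissible if $3\in\mu_2$, and otherwise $m=7$ is admissible.
\item $k=10+4j$ with $j\geq0$. The admissible value $m=55$ shows that the property fails.\qedhere
\end{itemize}
\end{proof}

For instance, if $A=\Z/3\times(\Z/4)^2\times(\Z/2)^3$, then $A\wr\Z^k$ has the $R_\infty$ property exactly when $k$ is odd, $k=2$ or $k=6$.

\end{document}
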